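\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{parskip}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eq}[1]{\begin{equation} #1 \end{equation}}
\def\axs{{\rm AdS}_5\times S^5}
\def\axc{{\rm AdS}_4\times\mathbb{CP}^3}

\begin{document}
\title{On the algebraic curves for general factorized strings in $\axs$ and $\axc$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beyond three-dimensional subspaces, the algebraic curves of factorized strings have been computed one solution at a time. We obtain in closed form the curve of an arbitrary factorized string in $\axs$ and $\axc$. We give necessary and sufficient conditions for a curve to come from a real solution, and we reconstruct all solutions with a given regular curve. In addition, we solve the periodicity conditions for rigid strings of genus two in AdS$_5$ and $S^5$, and find the quasimomenta of closed factorized strings in these spaces.
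\end{abstract}

\section{Introduction}

The best understood examples of the AdS/CFT correspondence involve strings in $\axs$ \cite{Mal} and $\axc$ \cite{ABJM}. The sigma models on these spaces are classically integrable. The monodromy of their flat connections assigns to a closed string a spectral curve, which stores its conserved charges \cite{KMMZ,BKS,BKSZ,GV4}. To use curves in place of solutions, one has to know which curves occur and which solutions belong to each of them.

Finite-gap strings in $\mathbb R\times S^3$ were recovered from their curves in \cite{DV}, and several solutions in AdS$_3$ in \cite{JL}. The quasimomenta of circular strings are given in \cite{GV5}. Rigid rotating strings in $\axs$ reduce to the Neumann and Neumann--Rosochatius systems, which separate on a curve of genus two \cite{AFRT,ART,TT,DH}. The authors of \cite{ART} found a $4\times4$ Lax pair for this reduction. They also wrote down the periodicity conditions and counted parameters, but did not solve these conditions or compute the monodromy in general. The analogous reduction in $\mathbb{CP}^3$ was carried out in \cite{ABR} under an extra constraint on the radii.

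A local definition of the curve is available when the flat connection is factorized, that is, when it depends on $\tau$ only through conjugation by a one-parameter group \cite{Dekel}. With this method Arnaudov, Rashkov and Vetsov \cite{ARV} computed the curves of a number of circular, folded and rigid strings. Their five-dimensional examples all have two equal frequencies. The reconstruction in \cite{Dekel,ARV} is confined to AdS$_3$ and $S^3$, and the extension to $\axc$ was proposed in \cite{ARV} as a further problem.

In this paper we treat all factorized strings in both backgrounds. The symmetry generating the $\tau$-dependence is arbitrary, so it may contain boosts or nilpotent parts. The curve turns out to be encoded in a real symmetric $2\times2$ matrix polynomial. It comes from a real solution exactly when this matrix is semidefinite, with prescribed signs, at suitable points. This criterion covers singular curves as well. A regular curve in AdS$_5$, $S^5$ or $\mathbb{CP}^3$ belongs either to no solution or to a continuum of inequivalent ones, all of which we construct. We also determine exactly which mode and winding numbers are carried by closed rigid solutions of genus two.

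Several of our tools are classical. The reduction of a rank-two perturbation to a $2\times2$ determinant goes back to \cite{Moser,AHH}, and the link between the Neumann system and finite-gap potentials to \cite{Moser,Veselov}. Building sigma-model solutions from Bloch functions is the idea of \cite{Krichever,KN}, and the slit domains we use are those of \cite{MO}. Related work on equivariant harmonic maps, harmonic tori in $\mathbb{CP}^n$ and generalized Neumann systems can be found in \cite{BK,McIntosh,Saksida}.

In Section \ref{sec2} we derive two identities valid in all the spaces considered. Section \ref{sec3} deals with the curves in AdS$_5$ and $S^5$, and Section \ref{sec4} with those in $\axc$. Closed strings are the subject of Section \ref{sec5}, and Section \ref{sec6} contains a short discussion. The solutions are reconstructed from their curves in two appendices.

\section{General setup}\label{sec2}

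We use the conventions of \cite{ARV}. The current $j=g^{-1}dg$ defines the flat connection
\eq{
A_\tau=\frac{j_\tau+zj_\sigma}{1-z^2}\,,\qquad A_\sigma=\frac{j_\sigma+zj_\tau}{1-z^2}\,.
}
If $j=S^{-1}(\tau)j_0(\sigma)S(\tau)$ with constant $j_S=S^{-1}\partial_\tau S$, then $L=A_\tau-j_S$ obeys $dL=[L,A]$ \cite{Dekel}. Its characteristic polynomial is therefore constant on the worldsheet. By the curve we always mean this polynomial.

Let $\mathbb C^{n+1}$ carry a Hermitian form $\ip\xi\zeta=\xi^\dagger\zeta$, and let $\ip XX=1$. For $\mathbb{CP}^3$ we take $n=3$ and a positive form, with $X$ defined up to a phase. For $S^5$ and AdS$_5$ we take $n=5$, real $X$, and signature $({+}{+}{+}{+}{+}{+})$ or $({+}{+}{-}{-}{-}{-})$. The AdS metric is then $-\ip{dX}{dX}$, and AdS$_4$ is a hyperplane section of AdS$_5$. In all cases
\eq{
g=1-2XX^\dagger,\qquad j=2X\wedge(dX-XX^\dagger dX)\,,\qquad \xi\wedge\zeta\equiv\xi\zeta^\dagger-\zeta\xi^\dagger .
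}
A factorized string is a solution of the sigma model of the form\footnote{Wherever the covariant derivatives of $X$ are linearly independent over $\mathbb C$, the vector $X$ spans the intersection of the images of $j_\tau$ and $j_\sigma$. There \eqref{ansatz} follows from the factorization of $j$. Factorization with respect to $\sigma$ is covered by exchanging $\tau$ and $\sigma$.}
\eq{
X(\tau,\sigma)=e^{\tau\Omega}x(\sigma)\,,\qquad j_S=-\Omega\,.
\label{ansatz}
}
Here $\Omega=iH$ is any element of the isometry algebra and $\sigma$ ranges over an interval. The Virasoro constraints couple the two factors of the background, and we will impose them as conditions on the curves.

We fix the phase of $x$ by $x^\dagger x'=0$, where a prime always means $\partial_\sigma$. Let $T=x^\perp$, and decompose
\eq{
\Omega=ih\,xx^\dagger+iN+a\wedge x\,,\qquad b\equiv x'\,.
\label{decomp}
}
Here $a,b\in T$, the operator $N$ is self-adjoint on $T$, and $h=-\tr N$. The equation of motion is
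\eq{
x''+\big[(H-h)^2-q\big]x=0\,,\qquad q=a^\dagger a-b^\dagger b\,.
\label{eom}
}
We project onto $T$ the derivative of $a=(\Omega-ih)x$, equation \eqref{eom} and the identity $\Omega'=0$. In a parallel frame of $T$ this gives
\eq{
a'=i(N-h)b\,,\qquad b'=i(N-h)a\,,\qquad iN'=b\wedge a\,.
\label{frame}
}
Conversely, any triple $(N,a,b)$ defines $\Omega$ and initial data for \eqref{eom} through \eqref{decomp}. Thus strings with a marked point $\sigma=0$, up to isometries, are the same as triples up to isometries of $T$.

At $\tau=0$ the Lax operator is $\Omega+2x\wedge(a+zb)/(1-z^2)$, or
\eq{
L=ih\,xx^\dagger+iN+x\wedge(w_0a+w_1b)\,,\qquad (w_0,w_1)=\left(\frac{1+z^2}{1-z^2},\frac{2z}{1-z^2}\right).
\label{lax}
}
For a symmetric $2\times2$ matrix $B$ we write $B[w]=w^TBw$, and $B\ge0$ means that $B$ is positive semidefinite. With $\eta=\diag(1,-1)$ we have $\eta[w]=1$. Put $(a_0,a_1)=(a,b)$ and define, for real $k$ and then by continuation,
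\eq{
r=(k-N)^{-1},\qquad D(k)=\det(k-N)\,,\qquad G_{\alpha\beta}(k)=\re a_\alpha^\dagger ra_\beta\,.
}
Writing the eigenvalue of $L$ as $y=ik$ and taking the Schur complement of the block $k-N$, we obtain the curve
\eq{
\det(k+iL)=F(k)[w]\,,\qquad F(k)=D(k)\big[(k-h)\eta-G(k)\big]\,.
\label{master}
}
A quadratic form is determined by its values on the hyperbola $\eta[w]=1$. Hence $F$ is a real polynomial, independent of $\sigma$, and it carries the same information as the curve. Its leading terms contain the induced metric $\gamma_{\alpha\beta}=\re a_\alpha^\dagger a_\beta$:
\eq{
F=\eta k^{n+1}-\Big[\gamma+\tfrac12(h^2+\tr N^2)\eta\Big]k^{n-1}+\dots
\label{leading}
}
At $w=(-1,0)$ we have $L=\Omega$. The value of \eqref{master} there, Cramer's rule, and the $w_1$-derivative of \eqref{master} give respectively
\eq{
F_{00}=\det(k-H)\,,\qquad x^\dagger\frac1{k-H}x=\frac D{F_{00}}\,,\qquad \im x^\dagger\frac1{k-H}x'=-\frac{F_{01}}{F_{00}}\,.
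\label{entries}
}

Next we compute $\det F$. Let $a^\dagger rb=G_{01}-iK$ and $m=k-h$, so that $(N-h)r=mr-1$. From \eqref{frame} we find $D'/D=-\tr(rN')=2K$ and
\eq{
(a^\dagger rb)'=im(G_{00}-G_{11})-iq-i\big[(a^\dagger rb)^2-G_{00}G_{11}\big]\,.
}
The imaginary part of this equation is
\eq{
-K'=m(G_{00}-G_{11})+\det G-q+K^2=\det(m\eta-G)+m^2-q+K^2 .
}
Multiplying by $D^2$, we arrive at the second basic identity
\eq{
\Delta(k)\equiv-\det F(k)=\tfrac12DD''-\tfrac14D'^2+\big[(k-h)^2-q\big]D^2 .
\label{key}
}
Direct substitution shows that, wherever $D\neq0$, it amounts to
\eq{
\psi_\pm''+\big[(k-h)^2-q\big]\psi_\pm=0\,,\qquad \psi_\pm=\sqrt D\,\exp\Big(\pm i\sqrt\Delta\int\frac{d\sigma}D\Big)\,.
\label{psi}
}
This is \eqref{eom} with $H$ replaced by the number $k$.

\section{Curves for factorized strings in ${\rm AdS}_5$ and $S^5$}\label{sec3}

\subsection{General form of the curve}

In these spaces $h=0$ and $M=iN$ is real and antisymmetric. With $u=k^2$ we can write $D=kU(u)$, where $U=(u-u_1)(u-u_2)$, and $F(k)=Q(u)$, where
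\eq{
Q_{\alpha\beta}(u)=uU(u)\big[\eta_{\alpha\beta}-\ip{a_\alpha}{(u+M^2)^{-1}a_\beta}\big]\,.
\label{Qdef}
}
For both signatures $\det L$ is the square of a real Pfaffian. Since $Mx=0$, this Pfaffian is a linear form $\ell\cdot w$. Therefore
\eq{
Q(u)=\eta u^3+Q_2u^2+Q_1u-\ell\ell^T,
\label{Qform}
}
with real symmetric $Q_1,Q_2$ and $\ell\in\mathbb R^2$. The eigenvalues of $L$ are $\pm i\mu_1,\pm i\mu_2,\pm i\mu_3$, where the $\mu_j^2$ are the roots of $Q(u)[w]$ and $\mu_1\mu_2\mu_3=\ell\cdot w$.

The $4\times4$ operator of \cite{ART,Dekel,ARV} is the image of $L$ in a half-spin representation. Its eigenvalues are $\frac i2(\pm\mu_1\pm\mu_2\pm\mu_3)$ with an even number of minus signs. Multiplying out, we find that \emph{every factorized string in ${\rm AdS}_5$ or $S^5$ has the curve}
\eq{
y^4-\frac12Q_2[w]\,y^2+i(\ell\cdot w)\,y+\frac{Q_2[w]^2-4Q_1[w]}{16}=0\,.
\label{quartic}
}
The quartic and $Q$ determine each other up to the sign of $\ell$, which is reversed by a reflection of the target space. By \eqref{leading}, the Virasoro constraints in $\axs$ say that $Q_2^{\rm AdS}-Q_2^{S}$ is a multiple of $\eta$.

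Identity \eqref{key} becomes
\eq{
R(u)\equiv-\frac{\det Q(u)}u=\tfrac12UU''-\tfrac14U'^2+(u-q)U^2,
\label{R}
}
where $R$ is a monic quintic. We call the curve \emph{regular} if $\det Q$ has six simple roots. In that case the matrix $Q(u)$ vanishes nowhere, and in particular $\ell\neq0$.

As an illustration, consider the general rigid string. In three complex coordinates it reads
\eq{
X_i=x_i(\sigma)e^{i\omega_i\tau},\qquad \sum_{i=0}^2\varsigma_i|x_i|^2=1\,,
\label{rigid}
}
with $\varsigma=(1,1,1)$ for $S^5$ and $\varsigma=(1,-1,-1)$ for AdS$_5$. Let $e_i=\omega_i^2$, $P=\prod_i(u-e_i)$ and $v_i=\im\bar x_ix_i'$. The $v_i$ are constant, and \eqref{entries} gives
\eq{
Q_{00}=P\,,\quad Q_{01}=-P\sum_i\frac{\varsigma_i\omega_iv_i}{u-e_i}\,,\quad Q_{11}=\frac{Q_{01}^2-uR}P\,,\quad U=P\sum_i\frac{\varsigma_i|x_i|^2}{u-e_i}\,.
\label{NR}
}
Inserting $U$ in \eqref{R} and using $x_i''=(q-e_i)x_i$, we get
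\eq{
\frac R{P^2}=\sum_i\frac{\varsigma_i|x_i|^2}{u-e_i}\Big(1+\sum_j\frac{\varsigma_j|x_j'|^2}{u-e_j}\Big)-\Big(\sum_i\frac{\varsigma_i\re\bar x_ix_i'}{u-e_i}\Big)^2 .
\label{NRR}
}
For distinct $e_i$ the double poles have coefficients $v_i^2$, and the residues are the Neumann--Rosochatius integrals of \cite{ART}.

For the most general circular string $q$ and $U$ do not depend on $\sigma$, so that $R=(u-q)U^2$. Take for instance the string in $S^5$ with frequencies $(\nu,\omega,\omega)$, windings $(0,m,-m)$, $|x_1|=|x_2|$ and $|x_0|=\cos\gamma_0$. Then
\eq{
Q=\diag\big((u-\nu^2)(u-\omega^2)^2,\ -u(u-\nu^2-m^2\cos^2\gamma_0)^2\big)\,,
}
and \eqref{quartic} reproduces the curve in Section 5.2 of \cite{ARV}.

\subsection{Curves of real strings in $S^5$}\label{sec32}

We now ask which polynomials \eqref{Qform} actually occur. Let $\hat Q=Q/u$. A condition on $\hat Q$ at $u=0$ is understood to include $\ell=0$.

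On the sphere $T$ is an orthogonal sum of an invariant line $T_0$ and invariant planes $T_1,T_2$. On them $-M^2$ takes the values $0\le u_1\le u_2$. Let $\Gamma_j\geq0$ be the Gram matrix of the projections of $a,b$ to $T_j$. Then \eqref{Qdef} reads
\eq{
\frac{Q(u)}{uU(u)}=\eta-\frac{\Gamma_0}u-\frac{\Gamma_1}{u-u_1}-\frac{\Gamma_2}{u-u_2}\,.
\label{pf}
}
When the three poles are distinct, the residues give
\eq{
\Gamma_0=\frac{\ell\ell^T}{u_1u_2}\,,\qquad\Gamma_1=\frac{\hat Q(u_1)}{u_2-u_1}\,,\qquad\Gamma_2=-\frac{\hat Q(u_2)}{u_2-u_1}\,.
\label{gram}
}
If some $u_j$ vanishes, then $\ell=0$, and we absorb $\Gamma_0$ into $\Gamma_j$. After this the last two formulas hold whenever $u_1\ne u_2$. If $u_1=u_2$, we have instead $\hat Q(u_1)=0$ and $\partial_u\hat Q(u_1)=-\Gamma_1-\Gamma_2$. In every case there are numbers $0\le u_1\le u_2$ with
\eq{
\hat Q(u_1)\ge0\ge\hat Q(u_2)\,,\qquad\text{and}\quad\partial_u\hat Q(u_1)\le0\ \text{ if }\ u_1=u_2\,.
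\label{critS}
}

Conversely, let a polynomial \eqref{Qform} satisfy \eqref{critS}. We define the $\Gamma_j$ by \eqref{gram}, with $\Gamma_0=0$ if $\ell=0$. If $u_1=u_2$ we take $\Gamma_1=0$ and $\Gamma_2=-\partial_u\hat Q(u_1)$. Both sides of \eqref{pf} then have the same principal parts and the same limit at infinity, so they are equal. All $\Gamma_j$ are positive semidefinite, and $\Gamma_0$ has rank at most one. They are therefore Gram matrices of pairs of vectors in a Euclidean line and two Euclidean planes. Summing these vectors gives $a$ and $b$. We let $M$ generate rotations of the planes with angular velocities $\sqrt{u_j}$. The resulting string has the given $Q$.

We conclude that \emph{the quartic \eqref{quartic} is the curve of a real factorized string in $S^5$ if and only if \eqref{critS} holds for some $0\le u_1\le u_2$.}

For a regular curve this can be read off from the roots of $R$. At $u>0$ the matrix $Q(u)$ is semidefinite exactly when $R(u)\le0$. Since $Q$ never vanishes, its sign is constant on each component of $\{u\ge0,\ R\le0\}$. It is negative on a component containing $0$. So $u_1$ and $u_2$ must lie in two different bounded components of $\{R\le0\}$, both inside $u>0$. The criterion becomes: $R$ has five real roots $\epsilon_0<\dots<\epsilon_4$, and
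\eq{
\epsilon_1>0\,,\qquad\tr Q(\epsilon_1)>0>\tr Q(\epsilon_3)\,.
}

Condition \eqref{critS} is stronger than the obvious requirement that $y$ be imaginary for real $z$. For $\hat Q=\diag(u^2-5u+6,\,-u^2+4u-5)$ the polynomial $\hat Q[w]=u^2-(5+w_1^2)u+6+w_1^2$ has positive roots for all real $z$. Nevertheless $\hat Q_{11}<0$ everywhere, so no string has this curve.

\subsection{Curves of real strings in ${\rm AdS}_5$}\label{sec33}

Now $T$ has signature $({+}{-}{-}{-}{-})$. An element $M\in\mathfrak{so}(1,4)$ has a negative definite invariant plane $T_2$, on which $-M^2=u_2\ge0$. On $T_2^\perp$ it takes one of three normal forms:
\begin{itemize}
\item[(i)] a rotation of a negative plane $T_1$, with $T_0$ positive and $0\le u_1\le u_2$;
\item[(ii)] a boost of a Lorentzian plane $T_1$, with $T_0$ negative and $u_1<0$;
\item[(iii)] a null rotation, with $u_1=0$.
\end{itemize}
If $u_2>0$, then \eqref{Qdef} gives $\hat Q(u_2)=-(u_2-u_1)\Gamma_2\ge0$ in all three cases, because $\Gamma_2\le0$. If $u_2=0$ in case (ii), then $\hat Q(0)=u_1(\Gamma_0+\Gamma_2)\ge0$. If $u_2=0$ in the other two cases, then $M=\xi\wedge\zeta$, where $\xi$ is null or zero, $\ip\xi\zeta=0$ and $\ip\zeta\zeta=-1$. Here $U=u^2$ and $(u+M^2)^{-1}=u^{-1}-u^{-2}M^2$. This gives $\hat Q_{\alpha\beta}(0)=\ip\xi{a_\alpha}\ip\xi{a_\beta}$, which is again positive semidefinite. Thus always
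\eq{
\hat Q(u_2)\ge0\quad\text{for some }u_2\ge0\,.
\label{critA}
}

Conversely, assume \eqref{critA}. Since $\det Q\sim-u^6$, we can choose $u_1<0$ with $\det Q(u_1)<0$. We define the $\Gamma_j$ by \eqref{gram}, with $\Gamma_0=0$ if $\ell=0$, so that \eqref{pf} holds. Then $\Gamma_1$ has signature $({+}{-})$, $\Gamma_2\le0$, and $\Gamma_0\le0$ has rank at most one. These are the Gram matrices of a triple of type (ii).

Hence \emph{the quartic \eqref{quartic} is the curve of a real factorized string in ${\rm AdS}_5$ if and only if \eqref{critA} holds.}

\section{Curves for factorized strings in $\axc$}\label{sec4}

A string in AdS$_4$ is a string in AdS$_5$ for which a fixed negative vector is orthogonal to $X$ and annihilated by $\Omega$. This vector is also annihilated by $L$, so $\ell=0$. Conversely, for $\ell=0$ the construction of Section \ref{sec33} has $\Gamma_0=0$. The line $T_0$ is then annihilated by $\Omega$ and orthogonal to $x(0)$ and $x'(0)$. By \eqref{eom} it stays orthogonal to $x(\sigma)$. Thus \emph{the curves of real factorized strings in ${\rm AdS}_4$ are exactly the quartics \eqref{quartic} with $\ell=0$ that satisfy \eqref{critA}.}

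In $\mathbb{CP}^3$ the function $h=x^\dagger Hx$ depends on $\sigma$ in general. For rigid strings the constraint of \cite{ABR} makes it constant, and we do not impose it. By \eqref{master} and \eqref{leading},
\eq{
F=\eta k^4+F_2k^2+F_1k+F_0
\label{Fform}
}
with real symmetric $F_j$, and the curve is
\eq{
y^4-F_2[w]\,y^2-iF_1[w]\,y+F_0[w]=0\,.
\label{cpcurve}
}
For the metric $\frac14ds^2_{{\rm AdS}_4}+ds^2_{\mathbb{CP}^3}$ the Virasoro constraints say that $Q_2-4F_2$ is a multiple of $\eta$.

Let $k_1,k_2,k_3$ be the eigenvalues of $N$, and let $a_{\alpha j}$ be the components of $a_\alpha$ in an orthonormal eigenbasis. Then
\eq{
\frac{F(k)}{\prod_j(k-k_j)}=(k+k_1+k_2+k_3)\,\eta-\sum_{j=1}^3\frac{\Gamma_j}{k-k_j}\,,\qquad(\Gamma_j)_{\alpha\beta}=\re\bar a_{\alpha j}a_{\beta j}\,.
\label{cppf}
}
Each $\Gamma_j$ is the Gram matrix of two vectors in $\mathbb C=\mathbb R^2$, so it can be any positive semidefinite matrix. The polynomial part of \eqref{cppf} is automatically correct for every $F$ of the form \eqref{Fform} and every choice of the $k_j$, since $F$ has no cubic term.

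It follows that \emph{\eqref{cpcurve} is the curve of a real factorized string in $\mathbb{CP}^3$ if and only if, for some real $k_1,k_2,k_3$, the matrix $F/\prod_j(k-k_j)$ has at most simple poles with negative semidefinite residues.}

We call the curve regular if $\Delta$ has eight simple roots. Then $F$ vanishes nowhere, so the $k_j$ are distinct, and the criterion reads
\eq{
F(k_1)\le0\,,\quad F(k_2)\ge0\,,\quad F(k_3)\le0\qquad\text{for some }k_1<k_2<k_3\,.
\label{critC}
}

\section{Curves for closed strings in $\axs$}\label{sec5}

\subsection{Rigid strings of genus two}

We return to the ansatz \eqref{rigid}. After complex conjugation of some coordinates we may assume $\omega_i\ge0$. The string is closed if $x(\sigma+2\pi)=x(\sigma)$ and, in AdS$_5$, the global time $\arg X_0$ is single valued. We say that it has genus two if $R$ has simple roots. The $x_i$ are periodic solutions of Hill's equation
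\eq{
-\psi''+q\psi=u\psi
\label{hill}
}
at $u=e_i$. We will use three standard results on this equation. The first two can be found in \cite{DMN,GH}, and the third is the two-gap case of \cite{MO}.

(H1) Let $q$ be real, smooth and $2\pi$-periodic. Suppose that the differential identity in \eqref{R} holds with a periodic monic quadratic $U$ and a quintic $R$ with simple roots. Then these roots $\epsilon_0<\dots<\epsilon_4$ are real, and the spectrum consists of the bands
\eq{
B_0=[\epsilon_0,\epsilon_1]\,,\qquad B_1=[\epsilon_2,\epsilon_3]\,,\qquad B_2=[\epsilon_4,\infty)\,.
}
The polynomial $U$ has one zero in the closure of each gap, so $(-1)^jU\ge0$ on $B_j$. The Floquet multipliers are $e^{\pm2\pi ip(u)}$, where
\eq{
p(u)=\int_{\epsilon_0}^u\frac{(t-d_1)(t-d_2)}{2\sqrt{R(t)}}\,dt
\label{p}
}
and $d_1,d_2$ make the integrals over both gaps vanish. For some integers $0<n_1<n_2$, the mode numbers, $p$ maps the three bands bijectively onto $[0,\frac{n_1}2]$, $[\frac{n_1}2,\frac{n_2}2]$ and $[\frac{n_2}2,\infty)$. Inside a band the Floquet solutions are \eqref{psi}, and their phases change by $\pm2\pi p$ over a period. At a band edge $|U|$ is the square of a real Floquet solution. A positive periodic solution exists only at $u=\epsilon_0$.

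(H2) Conversely, let $R$ have five simple real roots, and let $2p(\epsilon_1)$ and $2p(\epsilon_3)$ be integers. Choose one real point of $s^2=-R(u)$ over the closure of each gap. The flow \eqref{flow} and formula \eqref{trace} then give smooth $2\pi$-periodic $U$ and $q$ satisfying \eqref{R}. These initial points form a two-torus.

(H3) The function $p$ maps the upper half-plane conformally onto the first quadrant with two vertical slits $[\frac{n_j}2,\frac{n_j}2+i\beta_j]$. Any integers $0<n_1<n_2$ and heights $\beta_1,\beta_2>0$ arise from exactly one $R$, up to a common shift of its roots.

Consider a closed rigid string of genus two. If two of the $e_i$ coincided, or if some $x_i$ vanished identically, then by \eqref{NR} $U$ would have a factor $u-e_i$ for all $\sigma$. By \eqref{R}, $R$ would then have a double root. So the $e_i$ are distinct, and
\eq{
\varsigma_i|x_i|^2=\frac{U(e_i,\sigma)}{\partial_uP(e_i)}\not\equiv0\,,\qquad v_i=\pm\frac{\sqrt{R(e_i)}}{\partial_uP(e_i)}\,,
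\label{moduli}
}
where the second formula comes from \eqref{NRR}. Since $x_i$ is periodic, $e_i$ lies in a band and $m_i=p(e_i)$ is an integer. When $v_i\ne0$, the phase of $x_i$ winds $\pm m_i$ times.

On the sphere we order $e_0<e_1<e_2$. Then \eqref{moduli} gives $(-1)^iU(e_i)\ge0$. This forces $e_1\in B_1$, and hence
\eq{
S^5:\qquad e_i\in B_i\,,\qquad0\le2m_0\le n_1\le2m_1\le n_2\le2m_2\,.
\label{closedS}
}
In AdS$_5$ the function $x_0$ has no zeros and $(\arg x_0)'=v_0/|x_0|^2$. Single-valuedness of time requires $v_0=0$. So $x_0$ is a multiple of a positive periodic solution, and $e_0=\epsilon_0$. With $e_1<e_2$, equation \eqref{moduli} gives $U(e_1)\ge0\ge U(e_2)$. Therefore
\eq{
{\rm AdS}_5:\qquad e_0,e_1\in B_0\,,\quad e_2\in B_1\,,\qquad0=m_0<2m_1\le n_1\le2m_2\le n_2\,.
\label{closedA}
}

Conversely, take integers with $0<n_1<n_2$ obeying \eqref{closedS} or \eqref{closedA}, and any $\beta_1,\beta_2>0$ and $\omega_0\ge0$. By (H3) they determine $R$ up to a shift. Let $e_i$ be the unique point of the indicated band with $p(e_i)=m_i$, and fix the shift by $e_0=\omega_0^2$. A point of the torus in (H2) gives $U$ and $q$, and the signs of $U(e_i)$ are those required by \eqref{moduli}.

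We let $x_i$ be a Floquet solution at $e_i$, normalized by \eqref{moduli}. It is periodic because $m_i$ is an integer, and in AdS$_5$ we can take $x_0$ real. Lagrange interpolation gives the last formula of \eqref{NR}, whose leading coefficient is $\sum_i\varsigma_i|x_i|^2=1$. Together with \eqref{hill}, this constraint is the equation of motion. We have thus obtained a closed string with the prescribed $R$. Finally, a solution of \eqref{hill} is fixed by $|x_i|$ and $v_i$ up to a constant phase.

This proves the following classification. \emph{Closed rigid solutions of genus two with numbers $(n_1,n_2;m_0,m_1,m_2)$, $0<n_1<n_2$, exist in $S^5$ and ${\rm AdS}_5$ exactly when the inequalities \eqref{closedS} and \eqref{closedA} hold, respectively. Up to constant phases of the $x_i$, there is exactly one for each choice of $\beta_1,\beta_2>0$, $\omega_0\ge0$, the signs of the non-zero $v_i$, and a point of the two-torus.} The curve is given by \eqref{NR} and does not depend on that point.

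To obtain a string in $\axs$ we combine two such solutions. By \eqref{leading} and \eqref{NR}, the two quantities
\eq{
\gamma_{00}+\gamma_{11}=2\sum_ie_i-\sum_j\epsilon_j\,,\qquad\gamma_{01}=\sum_i\varsigma_i\omega_iv_i
\label{vir}
}
must agree between the factors. The first equals $\omega_0^2$ plus a term independent of the shift. It is positive on the sphere. In AdS$_5$ it is negative at $\omega_0=0$, because $a$ and $b$ are then tangent to a slice of constant time. The first constraint therefore always fixes a unique AdS frequency $\kappa=\omega_0>0$. The second constraint is a single equation, which holds identically when all $e_i$ are band edges.

It also has solutions with $v_i\ne0$. Take a string in $\mathbb R\times S^5$ with numbers $(1,9;0,2,5)$, so that $e_0=\epsilon_0$ and $v_0=0$. As the slits shrink, $p\to\sqrt{u-\epsilon_0}$ and the gaps close at $\epsilon_0+n_j^2/4$. Then \eqref{moduli} gives $|v_1|\to\frac{325}{224}$ and $|v_2|\to\frac{627}{560}$. For small $\beta_j$ the difference $\omega_1|v_1|-\omega_2|v_2|$ is thus negative at $\omega_0=0$ and positive for large $\omega_0$. At its zero, opposite signs of $v_1$ and $v_2$ give a closed physical string of genus two.

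\subsection{Quasimomenta}

Let us now take any closed factorized string in AdS$_5$ or $S^5$ and compute its monodromy in the vector representation. Let $(d+A)\Psi=0$ and $\phi=\ip X\Psi$. With $\partial_\pm=\partial_\tau\pm\partial_\sigma$ we have $A_\pm=2X\wedge\partial_\pm X/(1\mp z)$, $\partial_+\partial_-X=-qX$ and $\ip{\partial_+X}{\partial_-X}=q$. It follows that
\eq{
\partial_-\phi=-\frac{1-z}{1+z}\ip{\partial_-X}\Psi\,,\qquad\partial_+\ip{\partial_-X}\Psi=\frac{1+z}{1-z}\,q\phi\,,
}
so $\partial_+\partial_-\phi=-q\phi$ for every $z$.

The monodromy commutes with $L$. We choose a common eigenvector with $L\Psi=y\Psi$. Then $\partial_\tau\Psi=(\Omega-y)\Psi$ and $\phi\propto e^{-y\tau}$. Hence $\phi$ is a Floquet solution of \eqref{hill} at $u=-y^2$, with the same multiplier as $\Psi$. It can vanish identically only if $M\Psi=y\Psi$, which requires $uU(u,0)=0$ and excludes at most three values of $u$.

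For a regular curve no root $\mu_j^2(z)$ of $Q[w]$ is constant, since $Q(u)$ never vanishes. The roots are also distinct for generic $z$, since a repeated factor would force $\det Q\equiv0$. The monodromy is orthogonal, so its eigenvalues at $y$ and $-y$ are inverse to each other. Consequently, \emph{for a regular curve the six quasimomenta are}
\eq{
\pm2\pi\,p\big(\mu_j^2(z)\big)\pmod{2\pi}\,,\qquad j=1,2,3\,,
\label{quasi}
}
with $p$ given by \eqref{p}. This is the monodromy left open in \cite{ART}. For a singular curve the same argument gives the pair of eigenvalues attached to each non-constant root, in terms of the Floquet multipliers of \eqref{hill}.

\section{Conclusion}\label{sec6}

We have shown that the curves of all factorized strings in $\axs$ and $\axc$ are given by \eqref{quartic} and \eqref{cpcurve}, and we have determined exactly which of them belong to real solutions. These results need no genericity assumption. For regular curves the appendices give all the corresponding strings, and \eqref{quasi} connects the local curve with the usual monodromy description.

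Our classification of closed strings covers rigid solutions of genus two in AdS$_5$ and $S^5$, with the mixed Virasoro constraint left as one explicit equation. It would be natural to extend it to spiky strings and to $\mathbb{CP}^3$, where Hill's equation is replaced by the energy-dependent equation \eqref{psi}.

\appendix

\section{Reconstruction of strings from their curves in ${\rm AdS}_5$ and $S^5$}\label{appA}

Let a string have a regular curve. By Section \ref{sec3} we have $u_1<u_2$ and $u_2>0$ for all $\sigma$, since otherwise $Q$ would vanish somewhere. On the sphere also $u_1>0$. Put $s_j=\frac12U'(u)|_{u=u_j}$. By \eqref{R}, the points $(u_j,s_j)$ lie on the genus-two curve $s^2=-R(u)$. Differentiating $U(u_j,\sigma)=0$, and using the $u$-derivative of \eqref{R} at $u_j$, we obtain the Dubrovin equations
\eq{
u_j'=-\frac{2s_j}{\partial_uU(u_j)}\,,\qquad s_j'=\frac{\partial_uR(u_j)}{\partial_uU(u_j)}\,.
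\label{flow}
}
Neither point ever stops. In particular, in AdS$_5$ the null rotation $u_1=0$ occurs only at isolated $\sigma$, and we place the marked point elsewhere. By \eqref{gram} the two real points then satisfy $u_1<u_2$ and
\eq{
\begin{aligned}
S^5:&\quad u_1>0\,,\quad Q(u_1)\ge0\ge Q(u_2)\,,\\
{\rm AdS}_5:&\quad u_2>0\,,\quad Q(u_2)\ge0\,,\quad u_1\ne0\,,\quad Q(u_1)\le0\ \text{ if }\ u_1>0\,.
\end{aligned}
\label{allowed}
}

Conversely, take any such pair of real points. Formula \eqref{gram} defines non-zero matrices $\Gamma_j$ with the signs required by the normal form of $M$. For $u_1<0$ the condition $\det\Gamma_1\le0$ holds automatically, because $\det Q(u_1)=u_1s_1^2$. A non-zero Gram matrix fixes a pair of vectors in a non-degenerate line or plane up to an isometry. On $T_j$ the operator $M$ is fixed by $u_j$ up to a sign. Since $U'/U=2K=2\ip a{M(u+M^2)^{-1}b}$, we have
\eq{
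s_j=\partial_uU(u_j)\,\ip{a^{(j)}}{Mb^{(j)}}\,,
}
where $a^{(j)},b^{(j)}$ are the projections to $T_j$. If $\Gamma_j$ has rank two, then $s_j\ne0$, and this relation fixes the sign of $M$. If it has rank one, then $s_j=0$, and the two signs are related by the reflection of $T_j$ fixing $a^{(j)}$ and $b^{(j)}$.

Thus \emph{the marked strings with a given regular curve correspond bijectively, up to isometries, to the pairs of real points of $s^2=-R(u)$ that obey \eqref{allowed}.} The generator is $\Omega=M+a\wedge x(0)$.

It remains to find the dependence on $\sigma$. Equations \eqref{flow} integrate to
\eq{
\sum_{j=1}^2\int^{(u_j,s_j)}\frac{du}s=c_1\,,\qquad\sum_{j=1}^2\int^{(u_j,s_j)}\frac{u\,du}s=c_2-2\sigma\,.
}
This is the Jacobi inversion problem, which gives $U$ in terms of genus-two theta functions \cite{DMN,GH}. The $u^4$ term of \eqref{R} expresses the potential through the roots $\epsilon_j$ of $R$:
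\eq{
q=\sum_{j=0}^4\epsilon_j-2(u_1+u_2)\,.
\label{trace}
}
For non-real $u$ let $\varrho=\sqrt{U(u,\sigma)/U(u,0)}$, with $\varrho=1$ at $\sigma=0$, and let $\Phi=\sqrt R\int_0^\sigma d\sigma/U$. By \eqref{psi}, the solutions of \eqref{hill} with initial data $(0,1)$ and $(1,0)$ are
\eq{
\psi_2=U(u,0)\,\varrho\,\frac{\sin\Phi}{\sqrt R}\,,\qquad\psi_1=\varrho\cos\Phi-\frac{U'(u,0)}{2U(u,0)}\,\psi_2\,.
\label{fund}
}
Being solutions of an initial value problem, they are entire in $u$. We may therefore evaluate them on the matrix $-\Omega^2$, whether or not it is diagonalizable. The string is
\eq{
X(\tau,\sigma)=e^{\tau\Omega}\big[\psi_1(\sigma,-\Omega^2)\,x(0)+\psi_2(\sigma,-\Omega^2)\,b(0)\big]\,.
\label{solution}
}

On the sphere the pairs \eqref{allowed} form a two-torus, with $u_1\in[\epsilon_1,\epsilon_2]$ and $u_2\in[\epsilon_3,\epsilon_4]$. In AdS$_5$ they also form a surface. Translations of $\sigma$ have one-dimensional orbits, and translations of $\tau$ are isometries. \emph{A regular curve that occurs at all is therefore shared by a continuum of strings, inequivalent under isometries and worldsheet translations.}\footnote{For a regular curve $X$ determines $\Omega$, because its values span $\mathbb R^6$. Otherwise $L$ would coincide with $\Omega$ on the orthogonal complement of their span, and would have an eigenvalue independent of $z$.}

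In AdS$_5$ we may moreover always start with $u_1$ on the unbounded real branch. Then $|u_1'|\sim2|u_1|^{3/2}$, and $q$ diverges at a finite $\sigma$. Since $q=2\ip{\Omega x}{\Omega x}+{\rm const}$, the vector $x$ is unbounded. So every regular curve occurring in AdS$_5$, including that of a closed string, also belongs to a string that reaches the boundary.

\section{Reconstruction of strings from their curves in ${\rm AdS}_4$ and $\mathbb{CP}^3$}

For AdS$_4$ we assume that $R=-u\det\hat Q$ has simple roots. Then $\hat Q$ vanishes nowhere and $\det\hat Q(0)\ne0$, which excludes $u_1=u_2=0$. By \eqref{flow} we can place the marked point where $u_1<0<u_2$. The bijection of Appendix \ref{appA} and formula \eqref{solution} then hold with the line $T_0$ omitted.

For a regular curve in $\mathbb{CP}^3$ put $s_j=\frac12D'(k)|_{k=k_j}$. By \eqref{key}, the three points $(k_j,s_j)$ lie on the genus-three curve $s^2=-\Delta(k)$. The residues of \eqref{cppf} and of $D'/D=-2\im a^\dagger rb$ give
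\eq{
\big(\bar a_{\alpha j}a_{\beta j}\big)=-\frac1{\partial_kD(k_j)}\begin{pmatrix}F_{00}(k_j)&F_{01}(k_j)+is_j\\F_{01}(k_j)-is_j&F_{11}(k_j)\end{pmatrix}.
}
For any three real points obeying \eqref{critC}, the right-hand side is Hermitian with zero determinant and positive trace. It thus determines $(a_{0j},a_{1j})$ up to a common phase, which is the freedom in choosing the eigenbasis of $N$. Hence \emph{the marked strings with a given regular curve correspond bijectively, up to unitary transformations, to the triples of real points of $s^2=-\Delta(k)$ that obey \eqref{critC}.}

Equations \eqref{flow} follow as before, with $(k,D,\Delta)$ in place of $(u,U,R)$. They integrate to
\eq{
\sum_{j=1}^3\int^{(k_j,s_j)}\frac{k^l\,dk}s=c_l-2\sigma\,\delta_{l,2}\,,\qquad l=0,1,2\,.
}
From \eqref{leading} we read off
\eq{
h=-\sum_jk_j\,,\qquad q=-\tr(\eta F_2)-h^2-\sum_jk_j^2\,.
}
The string is given by \eqref{solution}, where $\psi_1,\psi_2$ are built from $D$ and $\Delta$ as in \eqref{fund} and evaluated at $k=H$. If the roots $\omega_i$ of $F_{00}$ are simple and $F_{01}(\omega_i)\ne0$, then \eqref{entries} puts its homogeneous coordinates in the form
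\eq{
X_i=\sqrt{\frac{D(\omega_i,\sigma)}{\partial_kF_{00}(\omega_i)}}\,\exp\left(i\omega_i\tau-iF_{01}(\omega_i)\int\frac{d\sigma}{D(\omega_i,\sigma)}\right),\qquad i=1,\dots,4\,.
}

\end{document}
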